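\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bias}{\mathbf{Bias}}
\newcommand{\Grid}{\mathbf{Grid}}
\newcommand{\Ident}{\mathbf{Identity}}
\newcommand{\Rank}{\mathbf{Rank}}

\title{A short proof of the polynomial bound for\\ partition rank in terms of analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

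\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a $k$-linear form over a finite field. A theorem of Mili\'cevi\'c, found independently by Janzer, bounds the partition rank of $\alpha$ by a polynomial in its analytic rank. We give a short proof, by linear algebra, that
\[\prank(\alpha)<\big(\arank(\alpha)+k-1\big)^{(k-1)^2}\]
over every finite field. Small analytic rank forces a certain determinant to vanish. One coefficient of that determinant is a multilinear identity satisfied by $\alpha$, and a shortest such identity can be solved for $\alpha$.
\end{abstract}

\section{Introduction}

Let $k\ge 2$, let $G_1,\dots,G_k$ be finite-dimensional vector spaces over $\F=\F_q$, and let $\alpha\colon G_1\times\dots\times G_k\to\F$ be a multilinear form. We compare two extensions of matrix rank to such forms. The first, due to Gowers and Wolf~\cite{GW}, measures the bias of $\alpha$.

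\begin{defin}[Analytic rank]
Fix a non-trivial additive character $\chi$ of $\F$. Then $\arank(\alpha)$ is the number $r\geq 0$ for which $\ex_{x_1,\dots,x_k}\chi(\alpha(x_1,\dots,x_k))=q^{-r}$.
\end{defin}

The second, due to Naslund~\cite{Nas}, counts the products needed to build $\alpha$.

\begin{defin}[Partition rank]
We write $\prank(\alpha)$ for the least $R\ge0$ such that $\alpha$ is a sum of $R$ terms of the shape $\beta(x_j: j\in I)\,\gamma(x_j: j\notin I)$. Here $\beta$ and $\gamma$ are multilinear, and the set $\emptyset\ne I\subsetneq\{1,\dots,k\}$ may vary from term to term.
\end{defin}

Lovett~\cite{Lov} showed that $\arank(\alpha)\le\prank(\alpha)$. Bounds in the other direction go back to Bhowmick and Lovett~\cite{BL}. The first polynomial ones are due to Mili\'cevi\'c~\cite{Mil}, whose constants depend on $k$ alone, and to Janzer~\cite{Jan}. Our purpose is to give a short proof of Mili\'cevi\'c's theorem, in the following explicit form.

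\begin{theorem}\label{main}
For every finite field and every $k$-linear form $\alpha$ over it,
\[\prank(\alpha)<\big(\arank(\alpha)+k-1\big)^{(k-1)^2}.\]
In particular, $\prank(\alpha)\le C(\arank(\alpha)^D+1)$ with $D=(k-1)^2$ and $C=k^D$.
\end{theorem}

The exponent in~\cite{Mil} is $2^{2^{O(k^2)}}$. Bounds stronger than ours are now known, through considerably longer arguments. Cohen and Moshkovitz~\cite{CM} used algebraic geometry to obtain a linear bound when the field is large in terms of the analytic rank. Moshkovitz and Zhu~\cite{MZ} came within a logarithmic factor of linear over all finite fields, by developing a theory of local rank and passing to an extension field. Recently Chen and Ye~\cite{CY} proved the linear bound in general. They combine a structure theorem for dense multilinear varieties~\cite{Mil2}, the differential Schur complement of~\cite{MZ2}, an approximate elimination procedure and a field extension. For $k=3$, Lampert~\cite{Lam} has given an elementary proof of a linear bound.

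We do not recover these sharper estimates; the contribution here is the simplicity of the proof. It takes about two pages and relies on no outside result. There is no induction on $k$, no extension of the field and no distinction between small and large fields.

The subject began with the theorem of Green and Tao~\cite{GT} and of Kaufman and Lovett~\cite{KL} that a biased polynomial is determined by boundedly many polynomials of lower degree. The usual deduction, as in~\cite{Mil,Jan}, gives the following version of it.

\begin{corollary}
Suppose that $\operatorname{char}\F>k$, and let $f$ be a polynomial of degree $k$ on $\F^N$ with $|\ex_x\chi(f(x))|\ge c>0$. Then $f=g_0+\sum_{i=1}^Rg_ih_i$, where all $g_i,h_i$ have degree less than $k$ and $R<(2^k\log_qc^{-1}+k-1)^{(k-1)^2}$.
\end{corollary}

\begin{proof}
Put $\Delta_yf(x)=f(x+y)-f(x)$. Then $\alpha(y_1,\dots,y_k)=\Delta_{y_1}\cdots\Delta_{y_k}f$ is a multilinear form, and $\alpha(x,\dots,x)/k!$ is the part of $f$ of degree $k$. Applying the Cauchy--Schwarz inequality $k$ times gives $\ex\chi(\alpha)\ge c^{2^k}$. Decompose $\alpha$ by Theorem~\ref{main} and set $y_1=\dots=y_k=x$.
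\end{proof}

\subsection{Main results and overview of the argument}

\noindent\textbf{Notation.} Put $d=k-1$ and $[n]=\{1,\dots,n\}$. Probabilities refer to uniform distributions. Linear dependence always refers to indexed families, so a family with a repeated member is dependent. Define the multilinear map
\[A\colon G_1\times\dots\times G_d\to G_k^*,\qquad A(x_1,\dots,x_d)=\alpha(x_1,\dots,x_d,\,\cdot\,).\]
The average of $\chi(\alpha)$ over $x_k$ is $1$ if $A(x_1,\dots,x_d)=0$, and is $0$ otherwise. Hence
\begin{equation}\label{bias}
\pr(A=0)=q^{-\arank(\alpha)}.
\end{equation}

Take $m$ vector variables $u_{j,1},\dots,u_{j,m}\in G_j$ for each $j\in[k]$. For a tuple $\sigma=(\sigma_1,\dots,\sigma_d)\in S_m^d$ of permutations of $[m]$, set
\[\alpha^\sigma(u)=\prod_{s\in[m]}\alpha\big(u_{1,\sigma_1(s)},\dots,u_{d,\sigma_d(s)},u_{k,s}\big).\]
This is a product of $m$ copies of $\alpha$ in which each of the $km$ variables is used exactly once. We write $\id$ for the tuple of identity permutations.

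\medskip
\noindent\textbf{Results and outline.} We consider four properties that $\alpha$ may have, where $n,m,R$ are positive integers.
\begin{description}
\item[$\Bias(n)$:] $\pr(A=0)>d\,q^{-n}$.
\item[$\Grid(n)$:] For every choice of vectors $x_{j,1},\dots,x_{j,n}\in G_j$, $j\in[d]$, the $n^d$ linear forms $A(x_{1,a_1},\dots,x_{d,a_d})$, $a\in[n]^d$, are linearly dependent.
\item[$\Ident(m)$:] The functions $\alpha^\sigma$, $\sigma\in S_m^d$, are linearly dependent.
\item[$\Rank(R)$:] $\prank(\alpha)<R$.
\end{description}
Each property leads to the next.

\begin{proposition}\label{p1}
$\Bias(n)$ implies $\Grid(n)$.
\end{proposition}

\begin{proposition}\label{p2}
$\Grid(n)$ implies $\Ident(n^d)$.
\end{proposition}

\begin{proposition}\label{p3}
$\Ident(m)$ implies $\Rank(m^d)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=\arank(\alpha)$ and $n=\lfloor r\rfloor+d$. Since $n>r+d-1$ and $q^{d-1}\ge 2^{d-1}\ge d$, we have $dq^{-n}<q^{-r}$. So $\Bias(n)$ holds by~\eqref{bias}, and
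\[\Bias(n)\implies\Grid(n)\implies\Ident(n^d)\implies\Rank(n^{d^2}).\]
Thus $\prank(\alpha)<(r+d)^{d^2}$. The last assertion follows from $r+d\le k\max(r,1)$.
\end{proof}

For $k=2$ the three steps are familiar. If the kernel of a matrix has density greater than $q^{-n}$, then any $n$ rows are dependent. Hence all $n\times n$ minors vanish. Expanding the minors of the smallest size at which they all vanish then writes the matrix as a sum of fewer than $n$ matrices of rank one.

The closest earlier work concerns equations for tensors rather than bias. Bik, Draisma and Eggermont~\cite{BDE} showed that a non-trivial polynomial equation satisfied by all restrictions of a tensor bounds its partition rank. Their method is to differentiate an equation of least degree. It was made quantitative by Draisma and Karam~\cite{DK}, over arbitrary fields, and by Bik, Draisma, Lampert and Ziegler~\cite{BDLZ}. Proposition~\ref{p3} is a multilinear form of that argument, essentially the one in~\cite{DK}, and we claim no novelty for it. Extraction of multilinear coefficients is also a basic tool in~\cite{MZ,MZ2,CY}.

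What we add is the link with analytic rank in Propositions~\ref{p1} and~\ref{p2}. Bias supplies an explicit equation of small degree, namely a determinant. A polynomial that vanishes at all points over a small field need not be the zero polynomial. However, we use only one squarefree coefficient of top degree, and such a coefficient vanishes even over $\F_2$.

\section{Preliminaries}

We need two standard facts. The first says that restriction cannot increase analytic rank; see~\cite{Lov,BDR}.

\begin{lemma}\label{restrict}
For any linear maps $L_j\colon\F^n\to G_j$, $j\in[d]$, we have
\[\pr_{\lambda_1,\dots,\lambda_d\in\F^n}\big(A(L_1\lambda_1,\dots,L_d\lambda_d)=0\big)\ge\pr(A=0).\]
\end{lemma}

\begin{proof}
Replace $x_j$ by $L_j\lambda_j$ for one $j$ at a time. With the other arguments fixed, $A$ is a linear map $\phi$ of $x_j$. The replacement changes the probability of vanishing from $q^{-\rank\phi}$ to $q^{-\rank(\phi\circ L_j)}$, which is no smaller. Now average over the other arguments.
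\end{proof}

The second is the simplest case of Alon's Combinatorial Nullstellensatz~\cite{Alon}.

\begin{lemma}\label{coefficient}
If $Q\in\F[t_1,\dots,t_N]$ has total degree at most $N$ and vanishes on $\{0,1\}^N$, then the coefficient of $t_1\cdots t_N$ in $Q$ is zero.
\end{lemma}

\begin{proof}
Consider $\sum_{t\in\{0,1\}^N}(-1)^{z(t)}Q(t)=0$, where $z(t)$ is the number of zero entries of $t$. A monomial that omits some variable contributes nothing to this sum. By the degree bound, the only other monomial is $t_1\cdots t_N$, and it contributes its coefficient.
\end{proof}

\section{$\Bias(n)\implies\Grid(n)$}

\begin{proof}[Proof of Proposition~\ref{p1}]
Given the vectors $x_{j,i}$, let $L_j\lambda_j=\sum_{i\in[n]}\lambda_{j,i}x_{j,i}$. Choose $\lambda_1,\dots,\lambda_d\in\F^n$ at random. By Lemma~\ref{restrict}, $A(L_1\lambda_1,\dots,L_d\lambda_d)$ vanishes with probability greater than $dq^{-n}$. The probability that some $\lambda_j$ is zero is at most $dq^{-n}$. Hence there are non-zero $\lambda_1,\dots,\lambda_d$ with
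\[0=A(L_1\lambda_1,\dots,L_d\lambda_d)=\sum_{a\in[n]^d}\lambda_{1,a_1}\cdots\lambda_{d,a_d}\,A(x_{1,a_1},\dots,x_{d,a_d}).\]
At least one of the coefficients $\lambda_{1,a_1}\cdots\lambda_{d,a_d}$ is non-zero, so this is the required dependence.
\end{proof}

\section{$\Grid(n)\implies\Ident(n^d)$}

\begin{proof}[Proof of Proposition~\ref{p2}]
Let $P=[n]^d$ and $m=n^d$. We use $P$ in place of $[m]$ to index the variables of $\alpha^\sigma$, and write $s_j$ for the $j$th coordinate of $s\in P$. Fix any vectors $u_{j,s}\in G_j$, for $j\in[k]$ and $s\in P$. Introduce $dm$ scalar variables $t_{j,s}$, for $j\in[d]$ and $s\in P$, and put
\[x_{j,i}=\sum_{s\in P\,:\,s_j=i}t_{j,s}\,u_{j,s},\qquad
Q(t)=\det\Big(\alpha(x_{1,a_1},\dots,x_{d,a_d},u_{k,s})\Big)_{a,s\in P}.\]
The matrix is $m\times m$ and its entries have degree at most $d$ in $t$, so $\deg Q\le dm$. By $\Grid(n)$, its rows are dependent for every $t\in\F^{dm}$. Lemma~\ref{coefficient} therefore shows that the coefficient of $\prod_{j,s}t_{j,s}$ in $Q$ is zero.

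To compute this coefficient, write
\[Q(t)=\sum_{\pi\in\Sym(P)}\sgn(\pi)\prod_{s\in P}\alpha\big(x_{1,\pi(s)_1},\dots,x_{d,\pi(s)_d},u_{k,s}\big)\]
and expand by multilinearity. A term of the expansion is specified by $\pi$ together with maps $\sigma_1,\dots,\sigma_d\colon P\to P$ such that $\sigma_j(s)_j=\pi(s)_j$ for all $j$ and $s$. It equals
\[\sgn(\pi)\prod_{s\in P}\alpha\big(u_{1,\sigma_1(s)},\dots,u_{d,\sigma_d(s)},u_{k,s}\big)\prod_{j\in[d],\,s\in P}t_{j,\sigma_j(s)}.\]
The monomial here is $\prod_{j,s}t_{j,s}$ exactly when every $\sigma_j$ is a permutation. Moreover, $\sigma$ determines $\pi$, which must be the map
\[\pi_\sigma(s)=\big(\sigma_1(s)_1,\dots,\sigma_d(s)_d\big).\]
Let $c_\sigma=\sgn(\pi_\sigma)$ if $\pi_\sigma$ is a permutation of $P$, and $c_\sigma=0$ otherwise. We have shown that
\[\sum_{\sigma\in\Sym(P)^d}c_\sigma\,\alpha^\sigma(u)=0.\]
The scalars $c_\sigma$ do not depend on $u$, and $c_{\id}=1$. This is $\Ident(m)$.
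\end{proof}

\section{$\Ident(m)\implies\Rank(m^d)$}

\begin{proof}[Proof of Proposition~\ref{p3}]
We may assume that $m$ is the least positive integer for which $\Ident(m)$ holds. Take a relation $\sum_{\sigma}c_\sigma\alpha^\sigma=0$ with some $c_\tau\ne0$. Substituting $u_{j,\tau_j^{-1}(s)}$ for $u_{j,s}$, for all $j\in[d]$ and $s\in[m]$, turns $\alpha^\sigma$ into $\alpha^{\tau^{-1}\sigma}$. So we may also assume that $c_{\id}\ne0$.

Group the terms of the relation by the value of $e=(\sigma_1(m),\dots,\sigma_d(m))$, and take out the factor with $s=m$. This gives
\begin{equation}\label{expand}
\sum_{e\in[m]^d}\alpha(u_{1,e_1},\dots,u_{d,e_d},u_{k,m})\,\Gamma_e=0,
\end{equation}
where $\Gamma_e$ is a multilinear form in the $k(m-1)$ variables that do not appear in the factor beside it.

Let $e^*=(m,\dots,m)$. The tuples $\sigma$ in this group are those that fix $m$, so
\[\Gamma_{e^*}=\sum_{\sigma\in S_{m-1}^d}c_\sigma\alpha^\sigma,\]
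with the products now formed from the variables $u_{j,s}$ with $s<m$. Since $c_{\id}\neq0$ and $m$ is least, $\Gamma_{e^*}$ is not identically zero. (If $m=1$, it is the constant $c_{\id}$.) Fix values of all $u_{j,s}$ with $s<m$ for which $\Gamma_{e^*}$ takes a value $\mu\ne0$.

The variables still free are $y_j=u_{j,m}$, $j\in[k]$, and the term of~\eqref{expand} indexed by $e^*$ is $\mu\,\alpha(y_1,\dots,y_k)$. For $e\ne e^*$, the set $I=\{j\in[d]:e_j\ne m\}$ is non-empty and does not contain $k$. In the term indexed by $e$, the factor $\Gamma_e$ is a multilinear form in $(y_j:j\in I)$, and the other factor is a multilinear form in $(y_j:j\in[k]\setminus I)$. Dividing~\eqref{expand} by $\mu$ thus expresses $\alpha$ as a sum of $m^d-1$ products of the kind allowed in the definition of partition rank.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

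\bibitem{BL} A. Bhowmick and S. Lovett, \emph{Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory}, arXiv:1506.02047.

\bibitem{BDE} A. Bik, J. Draisma and R. H. Eggermont, \emph{Polynomials and tensors of bounded strength}, Commun. Contemp. Math. \textbf{21} (2019), 1850062.

\bibitem{BDLZ} A. Bik, J. Draisma, A. Lampert and T. Ziegler, \emph{Strength and partition rank under limits and field extensions}, arXiv:2502.10007.

\bibitem{BDR} A. Blatter, J. Draisma and F. Rupniewski, \emph{A tensor restriction theorem over finite fields}, arXiv:2211.12319.

\bibitem{CY} Q. Chen and K. Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. \textbf{172} (2023).

\bibitem{DK} J. Draisma and T. Karam, \emph{On subtensors of high partition rank}, arXiv:2303.03485.

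\bibitem{GW} W. T. Gowers and J. Wolf, \emph{Linear forms and higher-degree uniformity for functions on $\F_p^n$}, Geom. Funct. Anal. \textbf{21} (2011), 36--69.

\bibitem{GT} B. Green and T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. \textbf{4} (2009), no.~2, 1--36.

\bibitem{Jan} O. Janzer, \emph{Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Anal. 2020:7.

\bibitem{KL} T. Kaufman and S. Lovett, \emph{Worst case to average case reductions for polynomials}, Proc. 49th IEEE FOCS (2008), 166--175.

\bibitem{Lam} A. Lampert, \emph{Slice rank and analytic rank for trilinear forms}, Discrete Anal. 2025:25.

\bibitem{Lov} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. 2019:7.

\bibitem{Mil} L. Mili\'cevi\'c, \emph{Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. \textbf{29} (2019), 1503--1530.

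\bibitem{Mil2} L. Mili\'cevi\'c, \emph{Low-codimensional subvarieties inside dense multilinear varieties}, arXiv:2512.14529.

\bibitem{MZ} G. Moshkovitz and D. G. Zhu, \emph{Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

\bibitem{MZ2} G. Moshkovitz and D. G. Zhu, \emph{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\bibitem{Nas} E. Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\F_q^n$}, J. Combin. Theory Ser. A \textbf{174} (2020), 105190.

\end{thebibliography}

\end{document}
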